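\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\cL{\mathcal L}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}

\begin{document}

\title[A short proof of convergence to a receding wave]{A short proof of convergence to a receding wave\\ in a monostable free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the monostable equation $u_t=du_{xx}+f(u)$ for $x>g(t)$, with $u=\delta$ and $g'=-du_x/\delta$ at the free boundary $x=g(t)$. For $\delta$ above the carrying capacity, Cao, Du and Ni proved that $g'(t)$ tends to a positive constant and that $u(t,g(t)+\cdot)$ converges uniformly to the profile of a receding semi-wave. Their proof perturbs $f$ and iterates a touching argument along infinite sequences of auxiliary semi-waves. We give a short, self-contained proof of the full result. It compares $u$ with finite arcs of traveling waves of the original equation. These arcs persist when their speed and initial slope are varied independently, so a single comparison determines each of $\limsup g'$ and $\liminf g'$. The conditions $f'(0)>0>f'(1)$ are not needed.
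\end{abstract}

\maketitle

\section{Introduction and basic results}

Since the work of Fisher \cite{Fisher} and of Kolmogorov, Petrovskii and Piskunov \cite{KPP}, the equation
\begin{equation}\label{RD}
u_t=du_{xx}+f(u)
\end{equation}
has served as a basic model for a spreading population with density $u(t,x)$. We will assume that
\[
(\mathbf f):\quad
\begin{cases}
f\in C^1([0,\infty)),\quad f(0)=f(1)=0,\\
f>0 \text{ in }(0,1),\quad f<0\text{ in }(1,\infty).
\end{cases}
\]
The usual monostable condition requires in addition that $f'(0)>0>f'(1)$. Under that condition, a localized population on $\R$ spreads at the minimal speed of the traveling waves of \eqref{RD}; see \cite{AW}.

To give the population range a definite edge, Du and Lin \cite{DuLin} posed \eqref{RD} on an interval whose endpoints obey a Stefan condition. The population then either vanishes or spreads \cite{DuLin,DuLou}, and a spreading population approaches a semi-wave near each front \cite{DMZ}. These fronts can only advance. In the model of Du \cite{Du} they may also retreat: each front moves with velocity $-du_x/\delta$ and holds the density there at a preferred value $\delta$. A population with bounded initial range spreads if $\delta<1$ \cite{Du}, while its range shrinks to a point if $\delta>1$ \cite{DLNS}. The radially symmetric version is treated in \cite{CCTZ}, and retreating waves of a related model are studied in \cite{EMS}.

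On a half-line the retreat can continue indefinitely. This led Cao, Du and Ni \cite{CDN} to the problem
\begin{equation}\label{P}
\begin{cases}
u_t-du_{xx}=f(u), & t>0,\ x>g(t),\\
u(t,g(t))=\delta,\quad g'(t)=-\dfrac d\delta\,u_x(t,g(t)), & t>0,\\
g(0)=g_0,\quad u(0,x)=u_0(x), & x\ge g_0,
\end{cases}
\end{equation}
where $d>0$, $\delta>1$, $g_0\in\R$, and $u_0$ lies in
\[
\mathcal X(g_0):=\big\{\phi\in C^2([g_0,\infty)):\ \|\phi\|_{C^2}<\infty,\ \inf\phi>0,\ \phi(g_0)=\delta\big\}.
\]
By a solution we mean a classical solution for which $u$, $u_x$ and $g'$ are continuous up to $t=0$ and bounded on compact time intervals.

The next two theorems are Theorems 1.1 and 1.2 of \cite{CDN}, where they are proved under the additional assumption $f'(0)>0>f'(1)$.

\begin{theorem}\label{th1}
Assume $(\mathbf f)$, $\delta>1$ and $u_0\in\mathcal X(g_0)$. Then \eqref{P} has a unique solution $(u,g)$, and it exists for all $t>0$. For every $\alpha\in(0,1)$, locally in $t>0$, the function $u$ is of class $C^{1+\alpha/2,2+\alpha}$ on $\{x\ge g(t)\}$ and $g$ is of class $C^{1+\alpha/2}$.
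\end{theorem}

\begin{theorem}\label{th2}
Assume $(\mathbf f)$ and $\delta>1$. There is exactly one pair $(c,q)=(c(\delta),q^*)$ with $c\in\R$ such that
\begin{equation}\label{SW}
\begin{cases}
dq''+cq'+f(q)=0,\quad q'<0\quad\text{for } z>0,\\
q(0)=\delta,\quad q'(0)=-c\delta/d,\quad q(\infty)=1.
\end{cases}
\end{equation}
The speed $c(\delta)$ is positive and strictly increasing in $\delta$, and $c(\delta)\to0$ as $\delta\to1^+$. For every $u_0\in\mathcal X(g_0)$, the solution of \eqref{P} satisfies
\begin{gather}
\lim_{t\to\infty}g(t)=\infty,\qquad \lim_{t\to\infty}g'(t)=c(\delta),\label{speed}\\
\lim_{t\to\infty}\ \sup_{x\ge g(t)}|u(t,x)-q^*(x-g(t))|=0.\label{profile}
\end{gather}
\end{theorem}

We count the speed of retreat as positive, so the constant $c^*$ of \cite{CDN} equals $-c(\delta)$.

To our knowledge, the only earlier proof of Theorem \ref{th2} is the one in \cite{CDN}. It is based on a ``touching method'': a wave is placed so that it meets $u$ at the free boundary, and the order of the two slopes there gives a bound on $g'$. To apply this, the authors replace $f$ by two perturbations, construct semi-waves of every speed for each, and study their dependence on the speed and on the nonlinearity. They then improve the bounds on $g'$ by an infinite iteration, and finally remove the perturbations.

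We keep the idea of touching at the free boundary, but use different comparison functions and no iteration. Shoot from the value $\delta$ along the traveling wave equation with speed $c$ and initial slope $-\sigma\delta/d$. If the solution descends through the level $1$, a finite arc of it yields the implication
\[
\limsup_{t\to\infty}g'(t)<c\quad\Longrightarrow\quad\limsup_{t\to\infty}g'(t)\le\sigma .
\]
Descending through $1$ is an \emph{open} condition on $(c,\sigma)$, and it holds when $c=\sigma>c(\delta)$. If $\limsup g'$ exceeded $c(\delta)$, we could therefore take $c$ slightly above it and $\sigma$ slightly below it, which contradicts the implication. Arcs that turn back before reaching $1$ deal with $\liminf g'$ in the same way. The same two kinds of arcs also give the existence of the semi-wave and the convergence of the profile. The only parabolic tool in the convergence proof is the weak comparison principle.

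Several ingredients are known. Finite pieces of traveling waves have been used as comparison functions since \cite{AW}, and they are used for the present boundary condition, in a different problem, in \cite{CDNZ}. Deriving an inequality for an upper or lower limit in terms of itself is the idea of the method of fluctuations; see, e.g., \cite{TZ}. Lemma \ref{bounds} is a shortened form of the barrier argument of \cite[Lemma 2.2]{CDN}, which follows \cite{Du,DLNS}, and the formulas \eqref{p} appear in \cite[Section 4]{CDN}. We prove all of these steps, and no result of \cite{CDN} is assumed.

Section 2 contains the proof of Theorem \ref{th1}. Section 3 proves Theorem \ref{th2}, using one lemma on the traveling wave equation whose proof is given in Section 4.

\section{Proof of Theorem \ref{th1}}

Extend $f$ to a $C^1$ function on $\R$, and put
\[
U(t,y):=u(t,g(t)+y),\qquad s(t):=g'(t),\qquad \cL w:=w_t-dw_{yy}-s(t)w_y .
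\]
Then \eqref{P} becomes
\begin{equation}\label{U}
\begin{cases}
\cL U=f(U), & t>0,\ y>0,\\
U(t,0)=\delta,\quad s(t)=-\dfrac d\delta\,U_y(t,0), & t>0,\\
U(0,y)=u_0(g_0+y), & y\ge0,
\end{cases}
\end{equation}
and $g(t)=g_0+\int_0^t s$.

We use the comparison principle in the following standard form. Let $D=\{t_0<t\le t_1,\ a(t)<y<b(t)\}$, where $a\ge0$ is affine and $b$ is affine or identically $\infty$. Let $w\in C(\overline D)\cap C^{1,2}(D)$ be bounded. If $\cL w\ge f(w)$ in $D$ and $w\ge U$ on the parabolic boundary of $D$, then $w\ge U$ in $D$. The same holds with all inequalities reversed. This is the weak maximum principle applied to $w-U$. It remains valid if $w$ is $C^1$ and $w_{yy}$ has a jump across a line, because at an extremum on that line one can use a one-sided second derivative in $y$.

Comparisons give bounds on $s$ through the boundary condition. If $w\in C^1$ and $w(0)=\delta$, then
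\begin{equation}\label{slope}
U(t,\cdot)\ge w \text{ near } y=0\quad\Longrightarrow\quad s(t)\le-\frac d\delta\,w'(0),
\end{equation}
and likewise with both inequalities reversed.

\subsection{Local existence and uniqueness}

Let $X$ be the Banach space of functions $\phi$ on $[0,\infty)$ such that $\phi(0)=0$ and $\phi,\phi'$ are bounded and uniformly continuous, with norm $\|\phi\|_\infty+\|\phi'\|_\infty$. Let $S(t)$ be the Dirichlet semigroup of $d\partial_y^2$ on the half-line, obtained by convolving the odd extension with the heat kernel. It is a strongly continuous contraction semigroup on $X$, and
\[
\|S(t)h\|_X\le C(1+t^{-1/2})\|h\|_\infty\quad\text{for }h\in L^\infty .
\]
By Duhamel's formula, a solution of \eqref{U} gives a solution $W=U-\delta$ of
\begin{equation}\label{mild}
W(t)=S(t)W(0)+\int_0^tS(t-\tau)N(W(\tau))\,d\tau ,
\end{equation}
where $N(\phi):=f(\delta+\phi)-\frac d\delta\,\phi'(0)\phi'$.

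The map $N:X\to L^\infty$ is Lipschitz on bounded sets. Hence the right side of \eqref{mild} is a contraction on a ball of $C([0,T];X)$, with $T>0$ depending only on a bound for $\|W(0)\|_X$. It follows that \eqref{mild} has a unique solution on a maximal interval $[0,T_{\max})$, and that $\|W(t)\|_X$ is unbounded if $T_{\max}<\infty$.

Since $N(W)$ is bounded on compact time intervals, the $L^p$ estimates for the heat equation show that $W$ and $W_y$ are of class $C^{\alpha/2,\alpha}$ for every $\alpha\in(0,1)$, locally in $t>0$. The same is then true of $s$ and $N(W)$. The Schauder estimates give $W\in C^{1+\alpha/2,2+\alpha}$ up to $y=0$, locally in $t>0$; see \cite{Lieberman} for both linear estimates. Thus $W$ provides the unique solution of \eqref{P} on $[0,T_{\max})$, with the stated regularity.

\subsection{Global existence}

Put $m:=\min\{1,\inf u_0\}$ and $M:=1+\sup u_0$.

\begin{lemma}\label{bounds}
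On $[0,T_{\max})$ we have $m\le U\le M$, and $s$ is bounded.
\end{lemma}

\begin{proof}
The constants $m$ and $M$ are lower and upper solutions, which gives the first assertion. Choose $\mu$ with
\[
\frac{\mu m}2>\max\Big\{\max_{[0,\delta]}|f|,\ \|u_0'\|_\infty,\ \frac\delta d\Big\},
\]
and define
\[
\underline w(y):=\frac m2+\Big(\delta-\frac m2\Big)e^{-\mu y},\qquad
\overline w(y):=\delta+M(1-e^{-\mu y}).
\]
We use $\underline w$ on the bounded interval of $y\ge0$ where $\underline w\ge m$, and $\overline w$ on the one where $\overline w\le M$. On these intervals $\underline w'\le-\mu m/2$ and $\overline w'\ge\mu\delta>\mu m/2$. Hence $\underline w\le U$ and $U\le\overline w$ hold on the respective intervals at $t=0$, and they hold at the endpoints for all $t$.

Both functions satisfy $\cL w=(d\mu-s)w'$. So, as long as $s\le d\mu-1$,
\[
\cL\underline w\le-\mu m/2\le f(\underline w),\qquad \cL\overline w\ge0\ge f(\overline w),
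\]
and the comparison principle together with \eqref{slope} gives
\[
-\frac{d\mu M}{\delta}\le s(t)\le d\mu-\frac{d\mu m}{2\delta}<d\mu-1 .
\]
These inequalities hold at $t=0$ by the initial ordering. By continuity, $s$ never reaches $d\mu-1$, so they hold throughout $[0,T_{\max})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that $T_{\max}<\infty$. Lemma \ref{bounds} gives $\|N(W)\|_\infty\le C(1+\|W\|_X)$, so by \eqref{mild}
\[
\|W(t)\|_X\le C'+C'\int_0^t(t-\tau)^{-1/2}\|W(\tau)\|_X\,d\tau\quad\text{for }t<T_{\max}.
\]
By the singular Gronwall lemma \cite[Lemma 7.1.1]{Henry}, a nonnegative, locally bounded function satisfying such an inequality on a finite interval is bounded there. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th2}}

\subsection{Behaviour of $U(t,y)$ for large $t$ and $y$}

\begin{lemma}\label{far}
\begin{enumerate}
\item[(i)] There is $T_0$ such that $U\le\delta$ and $s\ge0$ for $t\ge T_0$.
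\item[(ii)] If $\beta<1$, then $U(t,\cdot)\ge\beta$ on $[0,\infty)$ for all large $t$.
\item[(iii)] If $\beta>1$, there are $T,Y>0$ such that $U(t,y)\le\beta$ for $t\ge T$, $y\ge Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The solutions of $v'=f(v)$ starting from $m$ and from $M$ tend monotonically to $1$. The first stays below $\delta$, so it is a lower solution, and (ii) follows. The second is an upper solution until the time $T_0$ at which it equals $\delta$. From then on the constant $\delta$ is an upper solution. With \eqref{slope} this proves (i).

For (iii), fix $\gamma\in(1,\min\{\beta,\delta\})$ and let
\[
w(t,y):=\gamma+\delta e^{-\kappa(t-T_0)}+\delta e^{-\kappa y}\quad\text{for }t\ge T_0,\ y\ge0 .
\]
Then $\gamma\le w\le3\delta$, and $w\ge\delta\ge U$ when $t=T_0$ or $y=0$. Since $s\ge0$, for small $\kappa>0$ we have
\[
\cL w\ge-\delta(\kappa+d\kappa^2)\ge\max_{[\gamma,3\delta]}f\ge f(w).
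\]
Hence $U\le w$, which implies (iii).
\end{proof}

\subsection{Semi-waves and finite arcs}

For $(c,\sigma)\in\R^2$, let $\Phi=\Phi_{c,\sigma}$ be the solution of
\begin{equation}\label{shoot}
d\Phi''+c\Phi'+f(\Phi)=0,\qquad\Phi(0)=\delta,\quad\Phi'(0)=-\sigma\delta/d .
\end{equation}
We distinguish the solutions that descend through $1$ from those that turn back above $1$:
\begin{align*}
\cA&:=\{(c,\sigma):\ \Phi'<0\text{ on }[0,R]\text{ and }0<\Phi(R)<1\text{ for some }R>0\},\\
\cB&:=\{(c,\sigma):\ \Phi>1\text{ on }[0,z]\text{ and }\Phi'(z)>0\text{ for some }z>0\}.
\end{align*}
These sets are disjoint. By continuous dependence for \eqref{shoot}, \emph{both are open in $\R^2$}.

\begin{lemma}\label{ode}
Problem \eqref{SW} has a unique solution $(c(\delta),q^*)$. The speed $c(\delta)$ is positive, strictly increasing in $\delta$, and tends to $0$ as $\delta\to1^+$. Moreover,
\[
(c,c)\in\cB\ \text{ for }0\le c<c(\delta),\qquad (c,c)\in\cA\ \text{ for }c>c(\delta).
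\]
\end{lemma}

The proof is in Section 4. We now cut the solutions of \eqref{shoot} down to finite arcs. For $(c,\sigma)\in\cA$, fix $R$ as in the definition of $\cA$. For $(c,\sigma)\in\cB$ with $\sigma>0$, let $R$ be the first zero of $\Phi'$. In either case put
\[
\beta:=\Phi(R),\qquad\Psi(z)=\Psi_{c,\sigma}(z):=\Phi(\min\{z,R\})\quad\text{for }z\ge0 .
\]
Then $\Psi$ is nonincreasing and $\beta\le\Psi\le\delta$. In the first case $\beta<1$. In the second case $\beta>1$ and $\Psi\in C^1$.

\subsection{Touching with finite arcs}

Let
\[
\underline s:=\liminf_{t\to\infty}s(t),\qquad\overline s:=\limsup_{t\to\infty}s(t).
\]
Lemmas \ref{bounds} and \ref{far} give $0\le\underline s\le\overline s<\infty$.

\begin{lemma}\label{touch}
\begin{enumerate}
\item[(i)] If $(c,\sigma)\in\cA$ and $c>\overline s$, then $U(t,\cdot)\ge\Psi_{c,\sigma}$ for all large $t$, and $\overline s\le\sigma$.
\item[(ii)] If $(c,\sigma)\in\cB$, $\sigma>0$ and $c<\underline s$, then $U(t,\cdot)\le\Psi_{c,\sigma}$ for all large $t$, and $\underline s\ge\sigma$.
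\end{enumerate}
\end{lemma}

\begin{proof}
In each case we slide the arc so that its initial point reaches $y=0$ at a prescribed time $t_1$.

(i) By Lemma \ref{far}(ii), there are $\eta,T>0$ such that $s\le c-\eta$ and $U\ge\beta$ for $t\ge T$. Take any $t_1\ge T+R/\eta$, and consider
\[
w(t,y):=\Phi(z),\qquad z:=y+\eta(t_1-t),
\]
in the triangle $\{t\le t_1,\ y>0,\ z<R\}$. This triangle lies in $\{t\ge T\}$, and in it
\[
\cL w-f(w)=(c-\eta-s)\Phi'(z)\le0 .
\]
On the side $y=0$ we have $w\le\delta=U$, and on the side $z=R$ we have $w=\beta\le U$. These two sides form the parabolic boundary, so $U(t_1,\cdot)\ge\Phi$ on $[0,R]$. Since also $U\ge\beta$, we obtain $U(t_1,\cdot)\ge\Psi$ on $[0,\infty)$. By \eqref{slope}, $s(t_1)\le\sigma$.

(ii) By Lemma \ref{far}(i) and (iii), there are $\eta,T,Y>0$ such that, for $t\ge T$, we have $s\ge c+\eta$, $U\le\delta$, and $U\le\beta$ on $\{y\ge Y\}$. Take any $t_1\ge T+Y/\eta$, and consider the $C^1$ function
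\[
w(t,y):=\Psi(z),\qquad z:=y-\eta(t_1-t),
\]
in the region $\{T<t\le t_1,\ z>0\}$. There
\[
\cL w-f(w)=
\begin{cases}
(c+\eta-s)\Phi'(z)\ge0, & z<R,\\
-f(\beta)>0, & z>R.
\end{cases}
\]
On the side $z=0$ we have $w=\delta\ge U$. On the side $t=T$ we have $y\ge\eta(t_1-T)\ge Y$, and so $w\ge\beta\ge U$. Hence $U(t_1,\cdot)\le\Psi$ on $[0,\infty)$, and \eqref{slope} gives $s(t_1)\ge\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
In view of Lemma \ref{ode}, only \eqref{speed} and \eqref{profile} remain.

\smallskip
\textbf{Step 1.} \emph{Convergence of the speed.}

Suppose that $\overline s>c(\delta)$. Then $(\overline s,\overline s)\in\cA$ by Lemma \ref{ode}. As $\cA$ is open, $(\overline s+\varepsilon,\overline s-\varepsilon)\in\cA$ for small $\varepsilon>0$. Lemma \ref{touch}(i) gives $\overline s\le\overline s-\varepsilon$, which is impossible.

Suppose that $\underline s<c(\delta)$. Then $(\underline s,\underline s)\in\cB$, so $(\underline s-\varepsilon,\underline s+\varepsilon)\in\cB$ for small $\varepsilon>0$. Lemma \ref{touch}(ii) gives $\underline s\ge\underline s+\varepsilon$, which is also impossible.

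Therefore $g'(t)\to c(\delta)>0$, and in particular $g(t)\to\infty$.

\smallskip
\textbf{Step 2.} \emph{Convergence of the profile.}

Given $\varepsilon>0$, choose $L>0$ with $q^*(L)<1+\varepsilon$. Since $q^*=\Phi_{c(\delta),c(\delta)}$, continuous dependence provides $0<c_-<c(\delta)<c_+$ such that $\Phi_\pm:=\Phi_{c_\pm,c_\pm}$ satisfy
\[
\Phi_\pm>1,\qquad\Phi_\pm'<0,\qquad|\Phi_\pm-q^*|<\varepsilon\qquad\text{on }[0,L].
\]
By Lemma \ref{ode}, $(c_+,c_+)\in\cA$ and $(c_-,c_-)\in\cB$. The corresponding arcs $\Psi_\pm$ coincide with $\Phi_\pm$ on $[0,L]$. By Step 1, Lemma \ref{touch} and Lemma \ref{far}(ii),
\[
\max\{\Psi_+,1-\varepsilon\}\le U(t,\cdot)\le\Psi_-\quad\text{for all large }t .
\]
For such $t$ we have $|U-q^*|<\varepsilon$ on $[0,L]$. On $[L,\infty)$,
\[
1-\varepsilon\le U\le\Psi_-(L)<1+2\varepsilon\qquad\text{and}\qquad 1<q^*<1+\varepsilon .
\]
Thus $\|U(t,\cdot)-q^*\|_\infty\le2\varepsilon$ for all large $t$, which proves \eqref{profile}.
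\end{proof}

\section{Proof of the result on semi-waves in Subsection 3.2}

\begin{proof}[Proof of Lemma \ref{ode}]
For $c\ge0$ write $\Phi=\Phi_{c,c}$. Integration of \eqref{shoot} gives
\begin{equation}\label{flux}
d\Phi'(z)+c\Phi(z)=-\int_0^zf(\Phi(\xi))\,d\xi .
\end{equation}
The sets $A:=\{c\ge0:(c,c)\in\cA\}$ and $B:=\{c\ge0:(c,c)\in\cB\}$ are disjoint and relatively open in $[0,\infty)$. We have $0\in B$, because $\Phi'(0)=0<\Phi''(0)$ when $c=0$.

\smallskip
\textbf{Step 1.} \emph{Existence.}

For $c>0$, let $[0,Z)$ be the maximal interval on which $\Phi>1$ and $\Phi'<0$. The solution cannot reach the equilibrium $(\Phi,\Phi')=(1,0)$ at a finite $z$, so there are three cases.
\begin{itemize}
\item $Z<\infty$, $\Phi(Z)=1$ and $\Phi'(Z)<0$. Then $c\in A$.
\item $Z<\infty$, $\Phi(Z)>1$ and $\Phi'(Z)=0$. Then $\Phi''(Z)>0$, so $c\in B$.
\item $Z=\infty$. Then \eqref{flux} gives $\int_0^\infty|f(\Phi)|\le c\delta$. Hence $\Phi(\infty)=1$, and $(c,\Phi)$ solves \eqref{SW}.
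\end{itemize}
Let $K:=\max_{[1,\delta]}|f|$. On $[0,Z)$, \eqref{flux} yields
\[
d\Phi'(z)\le-c+Kz,\qquad 1<\Phi(z)\le\delta-\frac{cz}d+\frac{Kz^2}{2d}.
\]
If $c^2>2dK(\delta-1)$, the last expression is less than $1$ at $z=c/K$. Then $Z<c/K$ and $\Phi'(Z)<0$, so $c\in A$.

Thus $A$ and $B$ are both nonempty. Since $[0,\infty)$ is connected, some $c$ lies in neither. This $c$ gives a solution of \eqref{SW}, and
\begin{equation}\label{cbound}
0<c^2\le2d(\delta-1)\max_{[1,\delta]}|f| .
\end{equation}

\smallskip
\textbf{Step 2.} \emph{Uniqueness and monotonicity.}

Let $(c,q)$ solve \eqref{SW}. Then $q=\Phi_{c,c}$. We have $c\ge0$ since $q'(0)\le0$, and $c\ne0$ since $0\in B$. Letting $z\to\infty$ in \eqref{flux}, we see that $q'$ has a limit, which must be $0$, and that $c=\int_0^\infty|f(q)|\,dz$. Write $-q'=p(q)$. Then $p>0$ on $(1,\delta]$, $p(1^+)=0$, and
\begin{equation}\label{p}
d\,p'(v)=c+\frac{|f(v)|}{p(v)},\qquad c=\int_1^\delta\frac{|f(v)|}{p(v)}\,dv .
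\end{equation}

Now take two solutions, with data $(\delta_i,c_i,p_i)$ for $i=1,2$, and suppose that $\delta_1\le\delta_2$ and $c_2\le c_1$. The difference $p_2-p_1$ tends to $0$ as $v\to1^+$, and by \eqref{p} it has negative derivative wherever it is positive. Hence $p_2\le p_1$ on $(1,\delta_1]$. The second formula in \eqref{p} then gives
\[
c_2\ge c_1+\int_{\delta_1}^{\delta_2}\frac{|f(v)|}{p_2(v)}\,dv ,
\]
which forces $c_1=c_2$ and $\delta_1=\delta_2$. So the speed $c(\delta)$ is unique and strictly increasing in $\delta$. The profile is then determined by \eqref{shoot}, and \eqref{cbound} shows that $c(\delta)\to0$ as $\delta\to1^+$.

\smallskip
\textbf{Step 3.} \emph{Location of $A$ and $B$.}

By Steps 1 and 2, the intervals $[0,c(\delta))$ and $(c(\delta),\infty)$ are contained in $A\cup B$. By connectedness, each lies in just one of the two sets. The first contains $0\in B$, and the second contains all large $c$, which belong to $A$.
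\end{proof}

\end{document}
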